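\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{parskip}

\titleformat*{\section}{\scshape\filcenter}
\titlelabel{\thetitle.\hspace{.25cm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{\Large\textbf{DEGREES OF RATIONAL MAPS FROM ABELIAN VARIETIES OF LARGE DIMENSION}}
\author{Claude}
\date{Autonomous unpublished manuscript}

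\begin{document}
\maketitle

\section{Introduction}

Every complex projective variety $X$ of dimension $n$ admits dominant rational maps to $\P^n$, and the least degree of such a map is its \textit{degree of irrationality} $\irr(X)$. This invariant is best understood when the canonical bundle is very positive (cf.\ \cite{BDELU17}, \cite{CM25}). Abelian varieties behave quite differently. Chen \cite{Chen19} found that an abelian surface of Picard number one has $\irr \leq 4$ whatever the degree of its polarization, and this was extended to all abelian surfaces in \cite{CS20}. The next question is how the degree depends on the dimension $g$. Here the published lower bounds are linear in $g$, while the known constructions have degree at least exponential in $g$. In this paper we prove superpolynomial lower bounds for two classes of maps. The bounds hold on every abelian variety, with no genericity assumption.

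Let $X$ be smooth and projective with Albanese map $\alpha \colon X \to A$. We call a dominant rational map $\varphi \colon X \dashrightarrow \P^n$ \textit{non-contracting} if the closure of the image of $(\alpha,\varphi)$ in $A \times \P^n$ is finite over $\P^n$. When $X = A$, this says that no curve on the graph of $\varphi$ is sent to a point of $\P^n$. Nothing is assumed about the base locus of $\varphi$ or the singularities of its graph.

\begin{thm}\label{thm:A}
If $X$ has Albanese dimension $r$, then every non-contracting map $\varphi \colon X \dashrightarrow \P^n$ satisfies
\[ \deg \varphi \geq 2^{\lfloor \sqrt{r} \rfloor}. \]
In particular, a non-contracting map from an abelian variety of dimension $g$ has degree at least $2^{\lfloor \sqrt{g} \rfloor}$.
\end{thm}

For instance, a normal finite cover of $\P^n$ of degree $\delta$ with rational singularities has Albanese dimension less than $(1+\log_2 \delta)^2$, no matter how large $n$ is.\footnote{The Albanese map of a resolution descends to a variety with rational singularities; see \cite[Lemma 8.1]{Kawamata85}.}

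Our second result allows arbitrary contractions. The \textit{sectional genus} of $\varphi$ is the geometric genus of the preimage of a general line.

\begin{thm}\label{thm:B}
Let $A$ be an abelian variety of dimension $g \geq 2$, and let $\varphi \colon A \dashrightarrow \P^g$ be a dominant rational map of degree $\delta$ and sectional genus $\gamma$. Then either $\delta > 2^g$ or
\[ \log \delta \geq \frac{g^2 \delta}{360\, \gamma}. \]
In particular, if $\gamma \leq C g \delta$ for some $C \geq 1$, then $\delta \geq e^{g/(360C)}$.
\end{thm}

Adjunction always gives $\gamma > (g-1)\delta/2$, so the last hypothesis asks that $\gamma$ have the least possible order of magnitude. Under this hypothesis exponential growth is optimal (Remark~\ref{rem:ex}). Applying the theorem to linear projections gives a bound with no hypotheses at all:

\begin{cor}\label{cor:C}
Any subvariety of projective space which is birational to an abelian variety of dimension $g \geq 2$ has degree at least $g^2/(360 \log g)$.
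\end{cor}

We expect that $\irr(A)$ is bounded below exponentially in $g$ for every abelian variety $A$, but we do not prove this, nor any superlinear bound for $\irr(A)$ itself. What the theorems show is that, for large $g$, a map of polynomial degree must both contract curves and have sectional genus at least of order $\delta g^2/\log g$.

Alzati and Pirola \cite{AP92} proved that $\irr(X)$ exceeds the Albanese dimension of $X$. For very general abelian varieties of dimension $g \geq 3$, this was raised to $(3g+1)/2$ in \cite{CMNP22}, building on work of Voisin \cite{Voisin18} and Martin \cite{Martin20}. For smooth finite covers of $\P^n$, Lazarsfeld's Barth-type theorem \cite{Lazarsfeld80} also gives a linear bound: an irregular cover has degree greater than $n$. In the opposite direction, Moretti and Rojas \cite{MR26} recently showed that $\irr \leq 2^g$ for all Jacobians. For the abelian surfaces with $\irr = 3$, see \cite{HJY26}.

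To prove Theorem~\ref{thm:A}, we perturb the differential of $\varphi$ using one-forms on $X$ and vector fields on $\P^n$. This yields points where $d\varphi$ almost has corank $\lfloor \sqrt r \rfloor$. A small analytic deformation of $\varphi$ then has local degree at least $2^{\lfloor \sqrt r \rfloor}$, and finiteness allows us to compare this with $\deg \varphi$. The search for points of high local degree is in the spirit of Gaffney and Lazarsfeld \cite{GL80}.

Theorem~\ref{thm:B} comes from two opposite estimates for the degree in $A$ of the preimage of a line. The lower estimate compares the diagonal of $X$ with the pullback of the diagonal of $\P^n$, a device familiar from the theory of dynamical degrees (cf.\ \cite{Truong20}). The upper estimate is a higher-dimensional version of the genus bound of Ein and Lazarsfeld for pencils on surfaces \cite{EL20}. It relies on their method for bounding singularities of divisors on abelian varieties \cite{EL97}, in the form developed by Jiang \cite{Jiang20}.

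\section{Set-up}\label{SU}

We work over $\C$. Let $X$ be a smooth projective variety of dimension $n$, equipped with morphisms
\[ \alpha \colon X \to A \qquad \text{and} \qquad \varphi \colon X \to \P^n, \]
where $A$ is an abelian variety and $\varphi$ is generically finite of degree $\delta$. Both theorems reduce to this situation by resolving indeterminacies. Write $H = \varphi^*\O(1)$ and $V = T_0A$, and let $\Gamma \subset A \times \P^n$ be the image of $(\alpha, \varphi)$.

Let $X_m \subset X$ be the preimage of a general $m$-plane. For $m \geq 1$ it is smooth and irreducible by Bertini's theorem, and it has degree $\delta$ over $\P^m$. If $m \leq \dim \alpha(X)$, then a general tangent space of $X_m$ meets $\ker d\alpha$ trivially, so $\alpha|_{X_m}$ is generically finite.

\begin{remark}\label{rem:local}
Let $F \colon (\C^n,0) \to (\C^n,0)$ be a finite holomorphic germ whose differential has corank at least $c$. After a linear change of coordinates on the target, $c$ of its components vanish to order at least two. Hence the local degree of $F$ is at least $2^c$ (see \cite[Corollary 12.4]{Fulton98}).
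\end{remark}

The rest of this section is used only in \S\ref{DB}. A \textit{class} on $A$ means an element of $\mathrm{NS}(A)_\Q$. For an ample class $L$ on an abelian variety of dimension $g \geq 1$, put
\[ \chi(L) = \frac{L^g}{g!}, \qquad \mu(L) = \chi(L)^{1/g}, \qquad \mu_{\min}(L) = \min_{B} \mu(L|_B), \]
where $B$ runs over the nonzero abelian subvarieties. The minimum exists because the numbers $\chi(L|_B)$ have bounded denominators. If $L$ is integral, then $\mu_{\min}(L) \geq 1$. In dimension zero we set $\chi = 1$.

Let $B \subset A$ be an abelian subvariety, with quotient map $q \colon A \to A/B$, and let $B'$ be its complement with respect to $L$ (see \cite[\S 5.3]{BL04}). The natural isogenies
\[ \nu \colon B' \times B \to A \qquad \text{and} \qquad \tau \colon B' \to A/B \]
both have degree $|B \cap B'|$, and $\nu^*L \equiv L|_{B'} \boxtimes L|_B$. Define an ample class $\bar L$ on $A/B$ by $\tau^*\bar L \equiv L|_{B'}$. For any ample class $M$ on $A/B$, the class
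\[ L[M] \coloneqq L - q^*\bar L + q^*M \]
pulls back to $\tau^*M \boxtimes L|_B$. It is therefore ample, and
\begin{equation}\label{eq:chi}
\chi(L[M]) = \chi(L|_B)\cdot \chi(M).
\end{equation}
In the same way, for every abelian subvariety $K$ with $B \subset K \subset A$ we have
\begin{equation}\label{eq:chi2}
\chi(L|_K) = \chi(L|_B) \cdot \chi(\bar L|_{K/B}).
\end{equation}

By a \textit{valuation} we mean either the trivial valuation or a positive integer multiple $b \cdot \ord_E$ of a divisorial one. This class is stable under restriction to subfields and under finite extensions. We write $a(v)$ for the log discrepancy over the abelian variety in question, so that $a(b \cdot \ord_E) = b \cdot a(\ord_E)$ and the trivial valuation has $a = 0$. Log discrepancies are unchanged by isogenies.

\section{Non-contracting maps}

In proving Theorem~\ref{thm:A} we may assume that $r \geq 1$. Replacing $X$ by $X_r$, we may also assume that $\alpha$ is generically finite, so $r = n$. Set $c = \lfloor \sqrt n \rfloor$.

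Choose a linear map $u \colon V \to W = \C^n$ such that $u \circ d\alpha \colon T_X \to W \otimes \O_X$ is generically an isomorphism. Let $U \subset X$ be a dense Zariski open set on which it is an isomorphism and on which $\varphi$ is \'etale. Over $U$ we have the map
\[ \theta \coloneqq d\varphi \circ (u \circ d\alpha)^{-1} \colon W \otimes \O_U \to \varphi^*T_{\P^n}. \]
We perturb it by elements of the finite-dimensional space $\mathcal H \coloneqq \Hom(W \otimes \O_{\P^n}, T_{\P^n})$.

\begin{lem}\label{lem:corank}
There are sequences $h_i \to 0$ in $\mathcal H$ and $x_i \in U$ such that $\theta + \varphi^*h_i$ has corank at least $c$ at $x_i$.
\end{lem}

\begin{proof}
Let $\Sigma \subset \mathcal H$ be the set of those $h$ for which $\theta + \varphi^*h$ has corank at least $c$ somewhere on $U$. This set is constructible. If it contains a nonempty Euclidean open set, then it contains a dense Zariski open set, and so $0$ is in its Euclidean closure. We will find such an open set.

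The bundle $W^\vee \otimes T_{\P^n}$ is ample and $c^2 \leq n$. By the theorem of Fulton and Lazarsfeld \cite[Theorem 1.1]{FL81a}, every $h \in \mathcal H$ has corank at least $c$ at some point of $\P^n$. The bundle is also globally generated, so a general $h_0 \in \mathcal H$ is transverse to all of the rank strata. It follows that $h_0$ meets the stratum of corank exactly $c$, transversally, at some point $z_0$. After moving $h_0$ by an element of $\PGL_{n+1}$, we may assume that $z_0 = \varphi(x_0)$ with $x_0 \in U$.

Since $\varphi$ is \'etale at $x_0$, the section $\varphi^*h_0$ meets the corank $c$ stratum transversally there. Transverse intersections survive small perturbations. Hence $\varphi^*h + \varepsilon\theta$ has corank $c$ at some point near $x_0$ whenever $(h,\varepsilon)$ is close to $(h_0,0)$. For a fixed small $\varepsilon \neq 0$, the elements $h/\varepsilon$ fill out an open subset of $\mathcal H$ contained in $\Sigma$.
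\end{proof}

The points $x_i$ may tend to a singular point of $\Gamma$, where Remark~\ref{rem:local} says nothing. We therefore stay at $x_i$ and deform the map instead.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
After passing to a subsequence, the $x_i$ converge to a point $x \in X$. Take a flat coordinate $y \in V$ on $A$ centered at $\alpha(x)$ and an affine coordinate $z \in \C^n$ centered at $\varphi(x)$. Because $\Gamma \to \P^n$ is finite, there is a small ball $B_1 \subset V$ about the origin such that $\overline{B}_1 \times \{0\}$ meets $\Gamma$ only at $(0,0)$. By compactness there is then a ball $B_2 \subset \C^n$ about the origin with
\begin{equation}\label{eq:boundary}
\Gamma \cap (\partial B_1 \times \overline{B}_2) = \emptyset.
\end{equation}
Let $\Omega = \Gamma \cap (B_1 \times B_2)$, and let $\Lambda \subset \Hom(V,\C^n)$ be the convex open set of linear maps $\lambda$ with $\lambda(\overline{B}_1) \subset \frac13 B_2$. Consider
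\[ \Phi \colon \Omega \times \Lambda \to \C^n \times \Lambda, \qquad \Phi(y,z,\lambda) = (z + \lambda(y), \lambda). \]

We claim that each fiber of $\Phi$ over $\frac13B_2 \times \Lambda$ has at most $\delta$ points. On the preimage of this set we have $z \in \frac23 B_2$, so \eqref{eq:boundary} shows that $\Phi$ is proper over it. The fibers are compact analytic subsets of $B_1 \times B_2$, hence finite. The source is reduced and has the same pure dimension as the target. Thus $\Phi$ is a branched covering of the connected manifold $\frac13 B_2 \times \Lambda$, and its degree bounds the number of points in every fiber. We compute this degree over $(z,0)$ for a general $z$. The projection $\Gamma \to \P^n$ is \'etale over $z$ and has degree at most $\delta$. So the fiber of $\Phi$ has at most $\delta$ points, and $\Phi$ is a local isomorphism at each of them. This proves the claim.

Trivialize $T_{\P^n}$ by means of the coordinate $z$, and put
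\[ \lambda_i \coloneqq h_i(\varphi(x_i)) \circ u \in \Hom(V,\C^n). \]
Then $\lambda_i \to 0$. Fix $i$ so large that $\lambda_i \in \Lambda$, that $(\alpha(x_i),\varphi(x_i)) \in \Omega$, and that the holomorphic map
\[ F \coloneqq z \circ \varphi + \lambda_i \circ y \circ \alpha \]
sends $x_i$ into $\frac13 B_2$. Since $x_i \in U$, a small neighborhood of $x_i$ embeds in $\Omega$. By the claim, the germ of $F$ at $x_i$ is finite of local degree at most $\delta$. On the other hand, its differential at $x_i$ is
\[ (\theta + \varphi^*h_i) \circ (u \circ d\alpha), \]
which has corank at least $c$. Remark~\ref{rem:local} now gives $2^c \leq \delta$.
\end{proof}

\section{Degree bounds}\label{DB}

We turn to maps which may contract curves. Keep the notation of \S\ref{SU}, assume that $\alpha$ is generically finite, and fix an ample class $\Theta$ on $A$. Set
\[ d_j \coloneqq (\alpha^*\Theta)^j \cdot H^{n-j} \quad (0 \leq j \leq n), \qquad r_j \coloneqq d_j/d_{j-1} \quad (1 \leq j \leq n). \]
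The $d_j$ are positive and $d_0 = \delta$. The Khovanskii--Teissier inequalities \cite[\S 1.6]{PAG} say that $r_1 \geq r_2 \geq \cdots \geq r_n$. When $\delta$ is small, these ratios are forced to decay:

\begin{prop}\label{prop:diag}
For $1 \leq m \leq n$, one has
\[ \delta \geq \Big(1 + \frac{r_m}{r_1}\Big)^m. \]
\end{prop}

\begin{proof}
Replacing $X$ by $X_m$ does not change $d_0,\ldots,d_m$, so we may assume $m = n$. For general $\sigma \in \PGL_{n+1}$, Kleiman's transversality theorem shows that
\[ Z_\sigma \coloneqq \{ (x,x') \mid \varphi(x') = \sigma\varphi(x) \} \subset X \times X \]
has pure dimension $n$. Its class is the pullback of the class of the diagonal of $\P^n$, namely $\sum_j [X_{n-j} \times X_j]$. Let $\sigma$ tend to the identity along a general curve. The limit is an effective cycle, and it contains the diagonal $\Delta$ because $\varphi$ is generically \'etale. Therefore
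\begin{equation}\label{eq:eff}
\sum_{j=0}^n [X_{n-j} \times X_j] - [\Delta]
\end{equation}
is the class of an effective cycle.

Let $\omega$ be the translation-invariant K\"ahler form representing $\Theta$. For a real number $s > 0$, pull $\omega$ back by the linear map $V \oplus V \to V$, $(v,w) \mapsto v + sw$. This gives an invariant semipositive form on $A \times A$, whose pullback to $X \times X$ we denote by $\omega_s$. Along the diagonal,
\[ \int_\Delta \omega_s^n = (1+s)^{2n} d_n. \]
The determinant of a semipositive Hermitian block matrix is at most the product of the determinants of its diagonal blocks. Applying this pointwise on $X_{n-j} \times X_j$ gives
\[ \int_{X_{n-j} \times X_j} \omega_s^n \leq \binom nj s^{2j} d_{n-j}\, d_j. \]
Since the $r_j$ are non-increasing, $d_j \leq \delta r_1^j$ and $d_{n-j} \leq d_n r_n^{-j}$. The integral of $\omega_s^n$ over \eqref{eq:eff} is nonnegative, so
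\[ (1+s)^{2n} \leq \delta \Big(1 + s^2\,\frac{r_1}{r_n}\Big)^n. \]
Now take $s = r_n/r_1$.
\end{proof}

To use this when $\alpha$ is birational, we need a class $\Theta$ whose volume is bounded below and for which $d_1$ is controlled by the sectional genus. The first step is a bound on singularities. For multiples of a principal polarization, a sharper statement is in \cite{EL97}. The proof below is adapted from Jiang's proof of the main theorem of \cite{Jiang20}.

\begin{lem}\label{lem:klt}
Let $L$ be an ample class on an abelian variety $A$ with $\mu_{\min}(L) = \mu(L) < \frac12$. Then $(A,D)$ is klt for every effective $\Q$-divisor $D \equiv L$.
\end{lem}

\begin{proof}
Suppose not. We rescale $D$ and break ties as in \cite[Lemma 2.1]{Jiang20}. This multiplies $L$ by a positive rational number at most $1+\varepsilon$, and so preserves the hypothesis. We may thus assume that $(A,D)$ is log canonical with a unique log canonical center $Z$. Then $Z$ is normal and $\J(D) = \I_Z$. By subadjunction \cite{FG12},
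\begin{equation}\label{eq:subadj}
D|_Z \sim_\Q K_Z + \Delta_Z \quad \text{with } \Delta_Z \geq 0.
\end{equation}

Let $B \neq A$ be the identity component of the stabilizer of $Z$. We use the notation of \S\ref{SU}, and set $k = \dim B'$ and $e = \deg \tau$. Let $\bar Y$ be a resolution of $\bar Z = Z/B$. By Ueno's theorem \cite{Ueno75}, $\bar Y$ is a point or is of general type. Since it is birational to its Albanese image, \cite[Theorem 3]{EL97} gives $\chi(\omega_{\bar Y}) \geq 1$.

We have $\nu^{-1}(Z) = Z' \times B$, where $Z' = \tau^{-1}(\bar Z)$. Let $D' \equiv L|_{B'}$ be the restriction of $\nu^*D$ to a general slice $B' \times \{y\}$. Then $\J(D') = \I_{Z'}$ by \cite[Theorem 9.5.35]{PAG}. Choose a rational number $s > 2$ with $s\mu(L) < 1$, and an integer $N \geq 1$ such that $sN^2L|_{B'}$ is the class of a line bundle $\mathcal L$. Let $D_N$ and $Z_N$ be the pullbacks of $D'$ and $Z'$ under multiplication by $N$ on $B'$. Let $\rho \colon Y \to Z_N$ be the resolution obtained from $\bar Y$ by base change. The variety $Y$ may be disconnected, and it is \'etale of degree $eN^{2k}$ over $\bar Y$. Generic vanishing \cite{GL87} and semicontinuity give
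\[ h^0(Y,K_Y) \geq \chi(\omega_Y) \geq eN^{2k}. \]

Pulling back \eqref{eq:subadj} and restricting to the general slice, we find an effective $\rho$-exceptional divisor $E$ such that $\rho^*D_N + E - K_Y$ is $\Q$-effective. As $\mathcal L \equiv sD_N$ and $s > 2$, the divisor
\[ M \coloneqq \rho^*\mathcal L + 2E - 2K_Y \]
is big on every component of $Y$. We claim that $K_Y + M$ has a nonzero section on every component. On a given component, put $\mathcal F = \O(K_Y+M) \otimes \J(\|M\|)$. By Nadel vanishing \cite[Theorem 11.2.12]{PAG}, $\mathcal F \otimes \rho^*P$ has no higher cohomology for any $P \in \Pic^0(B')$, so its $h^0$ is independent of $P$. If this number were zero, then $R\rho_*\mathcal F$ would have zero Fourier--Mukai transform. This is impossible because $\rho_*\mathcal F \neq 0$.

Multiplying by such a section embeds $H^0(Y,K_Y)$ in $H^0(Y,\rho^*\mathcal L + 2E) = H^0(Z_N,\mathcal L)$. Moreover $\J(D_N) = \I_{Z_N}$ and $\mathcal L - D_N$ is ample, so by Nadel vanishing every section of $\mathcal L$ on $Z_N$ extends to $B'$. Hence
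\[ eN^{2k} \leq h^0(B',\mathcal L) = s^kN^{2k}\chi(L|_{B'}) = s^kN^{2k}\, e\,\chi(\bar L). \]
Finally, \eqref{eq:chi2} and the hypothesis $\mu_{\min}(L) = \mu(L)$ give $\chi(\bar L) = \chi(L)/\chi(L|_B) \leq \mu(L)^k$. So $1 \leq (s\mu(L))^k$, a contradiction.
\end{proof}

If $A$ is not simple, the numbers $\mu(L|_B)$ can have very different sizes. We handle this by removing one abelian subvariety at a time.

\begin{lem}\label{lem:step}
Let $D$ be an effective $\Q$-divisor on $A$ with ample class $L$. Let $0 \neq B \subsetneq A$ be an abelian subvariety on which every effective $\Q$-divisor of class $L|_B$ is klt. Given finitely many valuations $v$ on $A$, with restrictions $\bar v$ to $A/B$, there is an effective $\Q$-divisor $\bar D \equiv \bar L$ such that
\[ v(D) - \bar v(\bar D) \leq a(v) - a(\bar v) \]
for each of them.
\end{lem}

\begin{proof}
For general $y \in B$, let $D_y$ be the restriction of $\nu^*D$ to $B' \times \{y\}$, and put $\bar D = \frac1e \tau_*D_y$ with $e = \deg \tau$. Then
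\begin{equation}\label{eq:avg}
\tau^*\bar D = \frac1e \sum_{t \in B \cap B'} D_{y+t},
\end{equation}
so $\bar D \equiv \bar L$. Extend $v$ to a valuation $w$ on $B' \times B$. Its restriction $\bar w$ to $B'$ extends $\bar v$. Recall from \cite[Theorem 9.5.1]{PAG} that a pair is klt near a smooth subvariety on which its restriction is klt.

If $\bar w$ is trivial, then the center of $w$ meets a general fiber $\{p\} \times B$. The restriction of $\nu^*D$ to this fiber is klt by hypothesis, so $v(D) \leq a(v)$, as required.

Otherwise $\bar w = b \cdot \ord_S$ for a smooth prime divisor $S$ on a smooth birational model $T \to B'$. Write the pullback of $\nu^*D$ to $T \times B$ as
\[ m\,(S \times B) + R, \]
where $R$ is effective and does not contain $S \times B$. Since $y$ is general, every term of \eqref{eq:avg} has order $m$ along $S$. Thus $\bar v(\bar D) = bm$ and $v(D) - \bar v(\bar D) = w(R)$.

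For general $p \in S$, the restriction of $R$ to $\{p\} \times B$ is effective of class $L|_B$, hence klt. So $(S \times B, R|_{S \times B})$ is klt near this fiber. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(T \times B,\, S \times B + R)$ is log canonical near it. The center of $w$ dominates $S$ and therefore meets the fiber. The log discrepancy of $w$ over $T \times B$ is $a(w) - (a(\bar w) - b)$, so we obtain
\[ b + w(R) \leq a(w) - a(\bar w) + b. \]
Since $a(w) = a(v)$ and $a(\bar w) = a(\bar v)$, this is the desired inequality.
\end{proof}

The discrepancies in Lemma~\ref{lem:step} telescope, so the lemma can be iterated without loss:

\begin{prop}\label{prop:theta}
Let $D$ be an effective $\Q$-divisor on $A$ whose class $L$ is ample with $\mu_{\min}(L) \geq \frac13$. Given finitely many valuations $v$, we can write $D \equiv \Theta + G$, where $\Theta$ is an ample class, $G$ is an effective $\Q$-divisor, and
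\[ \mu(\Theta) \geq \tfrac13, \qquad v(D) - v(G) \leq a(v) \quad \text{for each } v. \]
\end{prop}

\begin{proof}
We use induction on $\dim A$. Choose a rational number $0 < t \leq 1$ with $\frac13 \leq t\mu_{\min}(L) < \frac12$. It is enough to treat $tD$, since $(1-t)D$ can afterwards be added to $G$. So we may assume that $\frac13 \leq \mu_{\min}(L) < \frac12$.

Let $B$ be an abelian subvariety with $\mu(L|_B) = \mu_{\min}(L)$. Then Lemma~\ref{lem:klt} applies to $L|_B$. If $B = A$, we take $\Theta = L$ and $G = 0$. Otherwise, let $\bar D$ be given by Lemma~\ref{lem:step}. By \eqref{eq:chi2} and the choice of $B$, we have $\mu_{\min}(\bar L) \geq \mu_{\min}(L) \geq \frac13$. The induction hypothesis for the valuations $\bar v$ gives a decomposition $\bar D \equiv \bar\Theta + \bar G$. Put
\[ \Theta = L[\bar\Theta] \qquad \text{and} \qquad G = q^*\bar G. \]
Then $D \equiv \Theta + G$, and $\mu(\Theta) \geq \frac13$ by \eqref{eq:chi}. Finally,
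\[ v(D) - v(G) = \big(v(D) - \bar v(\bar D)\big) + \big(\bar v(\bar D) - \bar v(\bar G)\big) \leq \big(a(v) - a(\bar v)\big) + a(\bar v) = a(v). \qedhere \]
\end{proof}

\begin{cor}\label{cor:adjoint}
Suppose that $\alpha \colon X \to A$ is birational and $\dim A = g$. Then there is an ample class $\Theta$ on $A$ with $\Theta^g \geq g!/3^g$ such that $2K_X + H - \alpha^*\Theta$ is numerically equivalent to an effective $\Q$-divisor.
\end{cor}

\begin{proof}
Let $E_i$ be the exceptional divisors of $\alpha$, with valuations $v_i$. Represent $H$ by the preimage of a general hyperplane, which contains no $E_i$, and put $D = \alpha_*H$. This is a big integral divisor on $A$, so it is ample and $\mu_{\min}(D) \geq 1$. Apply Proposition~\ref{prop:theta} to $D$ and the $v_i$. If $\tilde G$ is the strict transform of $G$, then pulling back $D \equiv \Theta + G$ gives
\[ H + \sum_i \big(v_i(D) - v_i(G)\big)E_i \equiv \alpha^*\Theta + \tilde G. \]
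Now $K_X = \sum_i (a(v_i)-1)E_i$ and $a(v_i) \geq 2$. So the sum on the left is at most $\sum_i a(v_i)E_i \leq 2K_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\alpha \colon X \to A$ resolve $\varphi$, and define the $d_j$ and $r_j$ using the class $\Theta$ of Corollary~\ref{cor:adjoint}. Adjunction gives $K_X \cdot H^{g-1} = 2\gamma - 2 - (g-1)\delta$. Since $H$ is nef and $g \geq 2$,
\begin{equation}\label{eq:upper}
\delta r_1 = d_1 \leq (2K_X + H) \cdot H^{g-1} \leq 4\gamma.
\end{equation}

Proposition~\ref{prop:diag} shows that $\delta \geq 2$ and that $r_m \leq r_1(\delta^{1/m} - 1)$. It follows that
\[ r_m \leq \frac{2r_1\log\delta}{m} \qquad \text{for } 1 \leq m \leq g. \]
Indeed, for $m \geq \log\delta$ we use $e^t - 1 \leq 2t$ on $[0,1]$, and for smaller $m$ we use $r_m \leq r_1$. Multiplying these inequalities,
\[ \frac{g!}{3^g} \leq d_g = \delta\, r_1 \cdots r_g \leq \delta\,\frac{(2r_1\log\delta)^g}{g!}. \]
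Suppose that $\delta \leq 2^g$. We take $g$-th roots and use $g! \geq (g/e)^g$ together with \eqref{eq:upper}:
\[ g^2 \leq 12e^2\, r_1\log\delta \leq 48e^2\,\frac{\gamma}{\delta}\,\log\delta. \]
Since $48e^2 < 360$, this is the stated inequality. The last assertion of the theorem follows from it when $\delta \leq 2^g$, and is clear otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $Y \subset \P^N$ be birational to $A$ and of degree $d$. There is nothing to prove if $d > 2^g$ or $d > g^2$, so assume that neither holds. A general linear projection $Y \to \P^g$ has degree $d$. The preimage of a general line is an irreducible curve of degree $d$, so $\gamma \leq d^2/2$. Theorem~\ref{thm:B} gives $d\log d \geq g^2/180$, and $\log d \leq 2\log g$.
\end{proof}

\begin{remark}\label{rem:ex}
Neither theorem can be improved beyond exponential growth. Let $C$ be a curve of genus $g \geq 2$ and $N$ a divisor of degree $2g$ on $C$. A general effective divisor of degree $g$ is contained in a unique member of $|N| \cong \P^g$, and each member has at most $\binom{2g}{g}$ subdivisors of degree $g$. So every Jacobian carries a non-contracting map of degree less than $4^g$.

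If $C$ is hyperelliptic, there is also the finite map $\mathrm{Sym}^gC \to \mathrm{Sym}^g\P^1 = \P^g$ of degree $\delta = 2^g$. In terms of the usual classes $x$ and $\theta$ on $\mathrm{Sym}^gC$, we have $H \equiv 2x$ and $K \equiv \theta - x$, with $x^g = 1$ and $\theta x^{g-1} = g$. Hence $2\gamma - 2 = \frac32(g-1)\delta$, and in particular $\gamma \leq g\delta$.
\end{remark}

\end{document}
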